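\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\n}{{\mathrm n}}
\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{Finite time fission of incompressible membranes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 35B44, 58D15; Secondary 35Q35, 58B20}
\keywords{Volume Preserving Immersions; Geodesic Equation; Neck Pinch; Catenoid}

\begin{abstract}
An ideal incompressible membrane moves along a geodesic of the $L^2$-metric on the space of volume preserving immersions. We show that such a motion can change the topology of the membrane. For every $d\ge2$ we construct a smooth embedded $d$-sphere in $\R^{d+1}$, with smooth initial velocity, which pinches off in finite time and continues as two disjoint smooth spheres. The neck is asymptotic to a catenoid, and its radius can be any prescribed smooth decreasing function that vanishes to infinite order. The membrane stays under positive tension and its mean curvature stays bounded.
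\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction.}
Let $M$ be a closed manifold of dimension $d$ with a volume form $\mu$, and let $\Imm_\mu(M,\R^{d+1})$ be the space of immersions that induce $\mu$. The $L^2$-geodesics of this space describe a fluid film on which no force acts except the one that keeps it incompressible. In this article we ask whether a smooth motion of such a film can break down in finite time, and whether the film can come apart.

The question has two origins. Incompressibility is a basic property of biological membranes, and these do divide. The geodesic equation is also Euler's equation on a domain that is free to bend. On a fixed closed surface, smooth solutions of Euler's equation exist for all time, and one would like to know whether this remains true when the surface is released.

The equation was derived in all dimensions by Molitor \cite{Mol} and studied further by Bauer, Michor and M\"uller \cite{BMM}. For $d=1$ it governs an inextensible string. In that case Thess, Zikanov and Nepomnyashchy \cite{TZN} observed singularities numerically, and local well-posedness and continuation criteria are due to Preston \cite{Pre} and to Iguchi and Takayama \cite{IT}. A string cannot come apart, because the constraint fixes its induced metric. For $d\ge2$ only the volume form is fixed. Wang, Zhang and Zhang \cite{WZZ} proved local well-posedness for a related model of elastic fluid surfaces. We know of no earlier construction of a finite time singularity for a closed ideal membrane of dimension $d\ge2$ in $\R^{d+1}$.

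We answer both questions affirmatively for every $d\ge2$: a smooth embedded sphere can split into two. The precise statement is Theorem~\ref{main} in Sect.~\ref{sec:eq}. The singularity is not a self-contact of an otherwise regular immersion, since the curvature becomes infinite. Nor does it come from a loss of hyperbolicity, since the tension has a positive lower bound.

Our starting point is the dichotomy on which \cite{BMM} is built. The pressure is governed by the operator $\Delta^g-\|\Tr^g(S)\|^2$. For a minimal immersion this operator annihilates the constants. For any other immersion it is invertible, even if the mean curvature vanishes on large open sets. In \cite{BMM} this is the reason for leaving out the minimal immersions. We use both alternatives. A catenoid is at rest under any spatially constant pressure $q(t)$ and at any scale, so we take a shrinking catenoid as the neck and leave $q$ free. The rest of the membrane is not minimal, and invertibility there selects $q$.

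In Sect.~\ref{sec:neck} we construct the neck by solving the equation in the space variable, with Cauchy data on the waist. In Sect.~\ref{sec:close} we close up the hypersurface by a fixed point argument, which works in $C^\infty$ because the pressure gains one derivative in time. In Sect.~\ref{sec:proof} we pass through the singular time and prove embeddedness. Sect.~\ref{sec:ex} contains some consequences.

Three further ideas come from elsewhere. Concentrating a static solution at a prescribed rate goes back to Krieger, Schlag and Tataru \cite{KST}; Bahouri, Marachli and Perelman \cite{BMP} did this with a minimal hypersurface as the profile, for timelike minimal hypersurfaces asymptotic to a Simons cone. Exchanging space and time in a one-dimensional wave equation is a standard device of control theory; see \cite{Li}. The embeddedness proof adapts Weinberger's maximum principle for hyperbolic equations \cite{Wei}.

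\section{The Euler equation of an incompressible membrane}\label{sec:eq}
For an immersion $f:M\to\R^{d+1}$ we write $g$ for the induced metric, $S$ for the second fundamental form, $\Tr^g(S)$ for the mean curvature vector, and $\Delta^g=\operatorname{div}^g\grad^g$.

\begin{lem}[{\cite[Sects.~3 and 4]{BMM}, \cite[Prop.~1.4]{Mol}}]\label{hodge}
Let $M$ be closed, connected and oriented, and let $\Tr^g(S)\not\equiv0$. Then $\Delta^g-\|\Tr^g(S)\|^2$ is an isomorphism of $C^\infty(M)$. Every vector field along $f$ is in a unique way the sum of a field that preserves $\vol(g)$ to first order and a field $Tf.\grad^g(p)+p.\Tr^g(S)$. The two summands are $L^2$-orthogonal.
\end{lem}

The geodesic equation of the $L^2$-metric is therefore
\begin{equation}\label{euler}
f_{tt}=Tf.\grad^g(p)+p.\Tr^g(S),\qquad \vol(g)=\mu .
\end{equation}
We call $p$ the pressure. With this sign, $p>0$ means that the membrane is under tension, and normal perturbations then travel with speed $\sqrt p$.

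\begin{thm}\label{main}
Let $d\ge2$. Let $\ell:\R\to[0,\infty)$ be smooth and non-increasing, with $\ell(t)>0$ exactly for $t<0$. Then there are $t_0>0$, a volume form $\mu$ on $S^d$, and a smooth solution $(f,p)$ of \eqref{euler} on $S^d\times[-t_0,0)$ with the following properties.
\begin{enumerate}
\item Each $f(t)$ is an embedding. It maps the equator onto the $(d-1)$-sphere of radius $\ell(t)$ about the origin of $\R^d\times\{0\}$.
\item The quantities $p$, $1/p$, $\|\grad^g(p)\|$, $\|\Tr^g(S)\|$ and each $\p_t^jf$ are bounded, whereas
\[
\max_{S^d}\|S\|=\frac{\sqrt{d(d-1)}}{\ell(t)}+O(1)\qquad(t\to0^-).
\]
The hypersurfaces $\ell(t)^{-1}f(t)(S^d)$ converge locally in $C^2$ to the $d$-dimensional catenoid with waist radius $1$.
\item Away from the equator, $(f,p)$ extends as a smooth solution to $|t|\le t_0$. For $0\le t\le t_0$ its restriction to either open hemisphere extends, after adding one point, to a smooth solution of \eqref{euler} by embeddings of a $d$-sphere. The two spheres meet only at the origin for $t=0$, and they are disjoint for $0<t\le t_0$.
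\end{enumerate}
\end{thm}

\begin{rem*}
Equation \eqref{euler} is invariant under dilations and reparametrizations. Two volume forms on $S^d$ with the same integral differ by a diffeomorphism \cite{Mos}. Hence any $\mu$ can be prescribed, if $\ell$ is replaced by a constant multiple.
\end{rem*}

\begin{rem*}
Our solutions are rotationally symmetric and their initial data are specially prepared. We make no claim about stability or about generic data.
\end{rem*}

\subsection{Hypersurfaces of revolution}
Put $m=d-1\ge1$. Consider
\[
f(s,\xi,t)=\big(R(s,t)\xi,\;y(s,t)\big),\qquad \xi\in S^m,
\]
with profile $c=R+iy$. The induced volume form is $ds\,d\xi$ if and only if
\[
c_s=R^{-m}e^{i\theta}
\]
for an angle $\theta(s,t)$. We write $r=\int_0^sR^{-m}ds$ for the arc length and $D=R^m\p_s$ for the derivative with respect to it. Time derivatives are always taken at fixed $s$. Set
\[
\om=\theta_t,\qquad H=D\theta+\frac{m\sin\theta}R,\qquad \beta=Dp,\qquad w=\frac{R_t}R .
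\]
The principal curvatures are $D\theta$ and, $m$ times, $\sin\theta/R$. Thus \eqref{euler} reads
\begin{equation}\label{E}
c_{tt}=e^{i\theta}(\beta+ipH).
\end{equation}
We will solve the following differentiated system, in which $Z=(R,w,p,\beta)$:
\begin{align}
(R^d)_s&=d\cos\theta,\label{R}\\
(R^{2m}p_s)_s-H^2p&=md\,w^2-\om^2,\label{P}\\
\theta_{tt}&=pR^{2m}\theta_{ss}+\mathcal F(Z,\theta,\theta_s,\theta_t),\label{W}
\end{align}
\[
\mathcal F=2\big(mpR^{m-1}\cos\theta+\beta R^m\big)\theta_s+2mw\,\theta_t+\frac{m\sin\theta}{R}\Big(\beta-\frac{p\cos\theta}R\Big).
\]
The operator in \eqref{P} is that of Lemma~\ref{hodge}. The next lemma is proved in Appendix~\ref{app}.

\begin{lem}\label{reduce}
Let $(\theta,R,p)$ solve \eqref{R}--\eqref{W} for $0<s\le s_1$, with $R,p>0$.
\begin{enumerate}
\item Let $y_s=R^{-m}\sin\theta$. If the difference of the two sides of \eqref{E} tends to $0$ as $s\to0$, then \eqref{E} holds for all $s$.
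\item The vector $U=(\om,H,\beta,w)$ satisfies
\begin{equation}\label{L}
\mathcal LU:=DU-\mathcal AU_t+\frac{\cos\theta}R\,\mathcal BU+\frac{\sin\theta}R\,\mathcal CU=Q,
\end{equation}
where
\begin{gather*}
\mathcal AU=(H,\ \om/p,\ 0,\ 0),\qquad \mathcal BU=(m\om,\ 0,\ m\beta,\ d\,w),\\
\mathcal CU=(-md\,w,\ -m\beta/p,\ 0,\ \om),\\
Q=\big(-mwH,\ -2(\beta H+m\om w)/p,\ pH^2-\om^2+md\,w^2,\ 0\big).
\end{gather*}
The first and last rows of \eqref{L} follow from \eqref{R} alone.
\end{enumerate}
\end{lem}

Equation \eqref{R}, the definition of $\beta$ and the last two rows of \eqref{L} form an ordinary differential equation
\begin{equation}\label{Z}
Z_s=\mathcal G(Z,\theta,\theta_s,\theta_t).
\end{equation}
Where $R,p>0$, equations \eqref{W} and \eqref{Z} are a symmetrizable hyperbolic system for $(\theta,\theta_s,\theta_t,Z)$ with $s$ as the evolution variable. Its characteristic fields are $D$ and $D\pm p^{-1/2}\p_t$. The relation $w=R_t/R$ is propagated, since both sides solve the last row of \eqref{L}.

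We use the standard local theory of such systems \cite[Ch.~2]{Maj}, together with finite propagation speed. Smooth data that are locally constant for large $|t|$ have a unique smooth local solution. It can be continued as long as it stays in a compact subset of $\{R>0,\ p>0\}$ and its first $t$-derivative stays bounded.

\section{The neck}\label{sec:neck}
Fix an odd smooth function $\tau$ with $0\le\tau'\le1$, such that $\tau(t)=t$ on $[-1,1]$ and $\tau$ is constant on $[2,\infty)$. Put $\tau_T(t)=T\tau(t/T)$, so that $|\tau_T(t)|\le\min(|t|,2T)$. For $0<\delta<\ep<1/2$ let
\[
b_0=\ell\circ\tau_\ep,\qquad b=b_0+\delta,\qquad a(t)=b_0(-t).
\]
The function $b$ will be the radius of the waist, and $a$ will be the mean curvature at the two new poles. The parameter $\delta$ is a regularization, to be removed in Sect.~\ref{sec:proof}.

Constants $C$ never depend on $\ep$ or $\delta$. An estimate containing $\eta$ is asserted for every small $\eta>0$, with $C$ depending on $\eta$. A product of factors $R^{-\eta}$ may thus again be written $R^{-\eta}$. The $C^k$-norm is the largest supremum norm of a partial derivative of order at most $k$ of a component.

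Since $\ell$ vanishes to infinite order at $0$, every $C^N$-norm of $b_0$ is $O(\ep^l)$ for all $l$. The Landau--Kolmogorov inequality on $[t,\infty)$ and the monotonicity of $b_0$ give
\[
|b_0^{(j)}(t)|\le C_N\,b_0(t)^{1-j/N}\|b_0^{(N)}\|_\infty^{j/N}.
\]
Taking $N$ large we obtain
\begin{equation}\label{b}
b\le C\ep,\qquad |b^{(j)}|\le C\ep\,b^{1-\eta}\quad(j\ge1),\qquad |a^{(j)}|\le C\ep\quad(j\ge0).
\end{equation}
For a given function $q(t)$ we prescribe at $s=0$
\begin{equation}\label{data}
R=b,\qquad\theta=\frac\pi2,\qquad p=q,\qquad U=\Big(0,\ a-\frac{b''}q,\ 0,\ \frac{b'}b\Big).
\end{equation}
We write $\varrho(s)=(sd)^{1/d}$ for the radius function of a flat disc.

\begin{thm}\label{neck}
Let $q_*,K>0$, and let $\ep$ be sufficiently small in terms of $q_*$, $K$, $\ell$ and $d$. Let $q:\R\to[q_*/2,2q_*]$ be smooth, with $\|q\|_{C^1}\le K$ and $q'=0$ for $|t|\ge1$. Then \eqref{R}--\eqref{W} with the data \eqref{data} has a unique smooth solution on $[0,6]\times\R$. For every $k\ge0$,
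\begin{gather}
|\p_t^kU|\le C\ep R^{-\eta},\qquad |\p_t^k(H-a,\beta)|\le C\ep R^{1-\eta},\qquad|\p_t^k(p-q)|\le C\ep,\label{n1}\\
|\p_t^k(\om,w)|\le C\ep R^{1-\eta}\qquad\text{for }t\ge0.\label{n2}
\end{gather}
On $[1,6]\times\R$,
\begin{equation}\label{n3}
\|\theta\|_{C^{k+1}}+\|Z\|_{C^k}\le C,\qquad \|\theta\|_{C^2}+\|Z-(\varrho,0,q,0)\|_{C^0}\le C\ep .
\end{equation}
The constants depend on $q$ only through $q_*$, $K$ and $\|q\|_{C^k}$, and the last one only through $q_*$ and $K$.
\end{thm}

The proof needs two lemmas. In both we consider a smooth solution on $[0,s_1]\times\R$, $s_1\le6$, with data \eqref{data} and with $b\le1$, $|H|\le1/8$.

\begin{lem}\label{shape}
The radius $R$ is strictly increasing in $s$, and
\begin{gather}
b\le R\le4,\qquad r\le3R,\qquad s\le3R^d,\label{g1}\\
\cos\theta\ge\sqrt{\tfrac12(1-b/R)},\qquad|\sin\theta-(b/R)^m|\le R\sup|H|,\label{g2}\\
\int_0^rR^{-\eta}dr\le CR^{1-\eta},\qquad D\theta\le-\frac{|\sin\theta|}R+C.\label{g3}
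\end{gather}
\end{lem}

\begin{proof}
By \eqref{R} we have $R^d\le1+6d\le4^d$. Since $D\theta<0$ at $s=0$, we have $|\theta|<\pi/2$ for small $s>0$. As long as this holds, $R$ increases and $\frac{d}{dR}(R^m\sin\theta)=R^mH$. Hence
\[
|\sin\theta-(b/R)^m|\le(R-b)\sup|H|\le\tfrac12(1-b/R).
\]
It follows that $\cos^2\theta\ge1-|\sin\theta|\ge\frac12(1-b/R)$, so $|\theta|$ never returns to $\pi/2$. Integrating $dr=dR/\cos\theta$ gives $r\le2\sqrt{2R(R-b)}\le3R$, and then $s\le R^mr\le3R^d$. The first part of \eqref{g3} follows from $r\le3R$, and the second from $\sin\theta\ge-R/8$.
\end{proof}

The coefficients of $\mathcal L$ have size $1/R$. The point of the next lemma is that they cause no growth.

\begin{lem}\label{linear}
Assume also $q_*/4\le p\le4q_*$. Let $V$ be smooth with bounded derivatives, let $\mathcal LV=F$, and let $N(s)=\sup_tR^{-\kappa}|V|$ with $0\le\kappa\le1$. Then, with $C$ depending only on $d$ and $q_*$,
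\[
N(s)\le CN(0)+C\int_0^s\sup_t\Big(R^{-m}\big((1+|U|+|p_t|)N+R^{-\kappa}|F|\big)\Big)ds .
\]
\end{lem}

\begin{proof}
Use the characteristic variables $V_1\pm\sqrt p\,V_2$, $V_3$, $V_4$, which belong to the fields $D\mp p^{-1/2}\p_t$, $D$, $D$. Let $\nu$ bound the operator norm of $\mathcal C$ for the maximum norm in these variables. Multiply them by $e^{\nu\theta}R^{-\kappa}$, call the products $W_i$, and let $\tilde N(s)=\sup_t\max_i|W_i|$. This is comparable to $N$.

By \eqref{g3} and $DR\ge0$, the logarithmic derivative of the weight along each of the fields is at most $-\nu|\sin\theta|/R+C(1+|U|)$. The term with $\mathcal B$ contributes $-\frac{m\cos\theta}{2R}(W_1+W_2)$ to the first two equations, and it damps the other two. Derivatives of $\sqrt p$ contribute at most $C(|\beta|+|p_t|)\tilde N$. Along the $i$-th characteristic we therefore have
\[
\frac d{ds}|W_i|\le\alpha\,(\tilde N-|W_i|)+E(s),\qquad \alpha=\frac{\nu|\sin\theta|+\frac m2\cos\theta}{R^d}\ge0,
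\]
where $E$ is a constant multiple of the integrand in the statement.

Put $\Phi(s)=\tilde N(0)+\int_0^sE$. Then
\[
\Big(\frac d{ds}+\alpha\Big)(|W_i|-\Phi)\le\alpha(\tilde N-\Phi),
\]
so $(\tilde N-\Phi)_+(s)\le\sup\alpha\int_0^s(\tilde N-\Phi)_+$. Here $\sup\alpha$ is finite because $R\ge\delta$. Gronwall's inequality gives $\tilde N\le\Phi$, a bound in which $\delta$ does not appear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neck}]
The datum $b'/b$ is not bounded uniformly in $\delta$, so we subtract its effect. Along the local solution let $X=(\om^0,w^0)$ solve
\[
D\om^0=\frac{-m\om^0\cos\theta+md\,w^0\sin\theta}R,\qquad Dw^0=-\frac{d\,w^0\cos\theta+\om^0\sin\theta}R,
\]
with $X=(0,b'/b)$ at $s=0$. Note that $X=0$ for $t\ge0$. Put $U^0=(\om^0,a,0,w^0)$ and $V=U-U^0$. Then
\begin{equation}\label{V}
\mathcal LV=Q+\mathcal AU^0_t,\qquad V|_{s=0}=(0,-b''/q,0,0).
\end{equation}
Assume that
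\begin{equation}\label{boot}
|V|+|V_t|\le\sqrt\ep\quad\text{on }[0,s_1]\times\R .
\end{equation}
By \eqref{b} this holds for small $s_1$. Then $H$ and $p-q=\int\beta\,dr$ are $O(\sqrt\ep)$, so both lemmas apply. We prove by induction on $k$ that
\begin{equation}\label{Vk}
|\p_t^kV|\le C\ep R^{1-\eta}.
\end{equation}
Suppose this is known for all orders below $k$, and let $n_k(s)=\sup_{[0,s]\times\R}|\p_t^kV|$.

\emph{The function $X$.} Use the norm $|X|^2=(\om^0)^2+md\,(w^0)^2$, for which the terms with $\sin\theta$ are skew. Since $DR=\cos\theta\ge0$ and $m\ge1$, a solution of the system for $X$ with an added source $G$ satisfies $D(R|X|)\le R|G|$.

We apply this to $\p_t^jX$. Its source is bounded by $R^{-1}\sum_{i=1}^j\mathcal P_i|\p_t^{j-i}X|$. Here $\mathcal P_i$ is a polynomial in the quantities $|\p_t^l(\om,w)|$, $l<i$, in which the one of highest order occurs linearly. By \eqref{b},
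\[
R|\p_t^jX|\le C\ep b^{1-\eta}+\sum_{i=1}^j\int_0^r\mathcal P_i\,|\p_t^{j-i}X|\,dr .
\]
Since $(\om,w)=X+(V_1,V_4)$, induction on $j$ and \eqref{g3} yield
\begin{equation}\label{X}
|\p_t^jU^0|\le C\ep R^{-\eta}\quad(j\le k),\qquad|\p_t^{k+1}U^0|\le C\ep R^{-\eta}(1+n_k).
\end{equation}

\emph{The coefficients.} It follows that $|\p_t^j(\theta,\log R)|\le C\ep R^{-\eta}$ for $1\le j\le k$. From $p=q+\int_0^sR^{-m}\beta\,ds$ we get
\[
|\p_t^j(p-q)|\le C\ep\quad(j<k),\qquad|\p_t^k(p-q)|\le C(\ep+n_k).
\]
The same formula, \eqref{boot} and \eqref{X} for $j=0$ give $1+|U|+|p_t|\le CR^{-\eta}$.

\emph{The source.} Apply $R^m\p_t^kR^{-m}$ to \eqref{V}. This gives $\mathcal L\p_t^kV=F_k$ with
\begin{equation}\label{F}
|F_k|\le CR^{-\eta}(\ep+n_k).
\end{equation}
Indeed, in the commutators with the terms containing $\mathcal B$ and $\mathcal C$, the factor $R^{-1}$ always multiplies some $\p_t^jV$ with $j<k$, and it is absorbed by \eqref{Vk}. No other term contains $R^{-1}$. Every term contains $V$, $U^0$ or one of their derivatives, which provides a factor $\ep$ or $n_k$. Two factors of top order can meet only if $k\le1$, and then $n_k\le1$ by \eqref{boot}.

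Now use Lemma~\ref{linear} for $\p_t^kV$ with $\kappa=1-2\eta$. We have $N(0)\le C\ep$ by \eqref{b}. By \eqref{g1} we have $R^{-m-\kappa-\eta}\le Cs^{-1+\eta/d}$. Hence
\[
N(s)\le C\ep+C\int_0^s\sigma^{-1+\eta/d}\Big(\ep+\sup_{[0,\sigma]}N\Big)d\sigma,
\]
and Gronwall's inequality proves \eqref{Vk}.

For $k=0,1$ the constants depend on $q$ only through $q_*$ and $K$. So for small $\ep$, \eqref{Vk} improves \eqref{boot}. As $R\ge\delta$, the continuation criterion shows that the solution reaches $s=6$. The bounds \eqref{n1} and \eqref{n2} follow from \eqref{Vk}, \eqref{X} and the estimate for $p-q$.

On $[1,6]$ the radius is bounded below, so \eqref{W} and \eqref{Z} turn bounds for $t$-derivatives into bounds for all derivatives. Finally, $|\sin\theta|\le C\ep/R$ by \eqref{g2}, so $R^d=\varrho^d+O(\ep)$ by \eqref{R}. Together with \eqref{n1} and \eqref{W} this gives \eqref{n3}.
\end{proof}

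We mark the solution of Theorem~\ref{neck} with a superscript $\n$.

\section{Closing up the hypersurface}\label{sec:close}
We first describe a model for one of the two halves at the singular time. Let $\theta_*$ be smooth on $[0,6]$, equal to $0$ on $[0,3]$ and to $\pi$ on $[5,6]$, and strictly increasing on $[3,5]$ with $\theta_*(8-s)=\pi-\theta_*(s)$. Define $R_*$ by \eqref{R} and $R_*(0)=0$. Then $R_*>1$ on $[1,6]$. The profile
\[
c_*=\int_0^sR_*^{-m}e^{i\theta_*}ds,
\]
continued horizontally from $s=6$ to the axis, generates a convex sphere with flat bottom and top. Its mean curvature $H_*$ is supported in $[3,5]$ and is not identically zero.

Choose a nonzero $\om_*\in C_c^\infty(2,3)$. As in Lemma~\ref{hodge}, the problem
\begin{equation}\label{star}
(R_*^{2m}p_*')'-H_*^2p_*=-\om_*^2,\qquad p_*'(1)=p_*'(6)=0
\end{equation}
is uniquely solvable, since a homogeneous solution $u$ has $\int R_*^{2m}u'^2+H_*^2u^2=0$. By the strong maximum principle $p_*>0$. On $[1,2]$ it equals a constant $q_*$. Put
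\[
Z_*=(R_*,0,p_*,R_*^mp_*'),\qquad \Pi_*=Z_*-(\varrho,0,q_*,0),
\]
so that $\Pi_*=0$ on $[1,2]$. Fix a smooth cutoff $\chi$ equal to $1$ on $[0,4]$ and to $0$ on $[5,6]$.

\begin{thm}\label{close}
For all sufficiently small $T$ and $\ep$ and every $\delta\in(0,\ep)$, there are a function $q$ as in Theorem~\ref{neck} and a smooth solution of \eqref{R}--\eqref{W} on $[0,6]\times[-T,T]$ such that:
\begin{enumerate}
\item It agrees with the neck solution for $s\le1$, and $\theta(\cdot,0)=\chi\theta^\n(\cdot,0)+\theta_*$.
\item $\theta=\pi$ for $s\ge11/2$, $\beta(6,t)=0$, and $w(6,0)=0$.
\item $\|\theta(\cdot,t)-\theta_*\|_{C^1[1,6]}+\sup_\R|q'|\le C(T+\ep)$, with $C$ independent of $T$.
\item For $s\ge1$ we have $R\ge1/2$ and $p\ge p_*/2$. All derivatives of the solution for $s\ge1$, and all derivatives of $q$, are bounded independently of $\delta$.
\end{enumerate}
\end{thm}

The main step of the proof is a gain of regularity for the pressure. Let $I$ be a compact interval, and let $\theta$ be a smooth function on $[0,6]\times I$ that equals $\theta^\n$ for $s\le1$. Define $R$ by \eqref{R} with $R(0,t)=b(t)$, and assume $R\ge1/2$ for $s\ge1$. This determines $\om$, $H$ and $w$. For $\gamma\in C^\infty(I)$ solve \eqref{P} in the form
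\begin{equation}\label{PJ}
P_s=R^{-2m}J,\qquad J_s=H^2P+md\,w^2-\om^2,\qquad (P,J)|_{s=0}=(\gamma,0).
\end{equation}
Put $Z[\theta,\gamma]=(R,w,P,DP)$. In the rest of this section, $C^k$-norms of functions of $(s,t)$ are taken over $1\le s\le6$.

\begin{lem}\label{gain}
The following bounds are independent of $I$ and $\delta$.
\begin{enumerate}
\item If $|U^\n|+|U^\n_t|\le(R^\n)^{-1/8}$, then $\|Z[\theta,\gamma]\|_{C^1}$ is bounded in terms of $\|\theta\|_{C^2}$ and $\|\gamma\|_{C^1}$, independently of $q$.
\item For $\theta=\theta^\n$ and $j=0,1$ we have $|\p_t^j(P-\gamma)|+|\p_t^jJ|\le C\ep$, where $C$ depends on $\|q\|_{C^1}$ and $\|\gamma\|_{C^1}$.
\item Let $k\ge1$. Suppose that for $s\ge1$ the function $\theta$ solves \eqref{W} with $Z$ replaced by some $\tilde Z=(\tilde R,\tilde w,\tilde p,\tilde\beta)$, where $\tilde R\ge1/2$. Then $\|Z[\theta,\gamma]\|_{C^{k+1}}$ is bounded in terms of $\|q\|_{C^k}$, $\|\tilde Z\|_{C^k}$, $\|\theta\|_{C^{k+1}}$ and $\|\gamma\|_{C^{k+1}}$.
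\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{Z} it suffices to bound pure $t$-derivatives. By \eqref{R} and Lemma~\ref{shape},
\begin{equation}\label{w}
R^dw=b^mb'-\int_0^s\om\sin\theta\,ds,\qquad \int_0^sR^{-1-\eta}ds\le CR^{m-\eta}.
\end{equation}

(1) The first formula bounds $w$ and $w_t$ for $s\ge1$. Let $n(s)=1+\sup_{[0,s]}(|P|+|P_t|)$. Then \eqref{PJ} gives $|J|+|J_t|\le CR^mn$, and hence $|DP|+|DP_t|\le CR^{-1/8}n$. Gronwall's inequality bounds $n$.

(2) Once $P$ and $P_t$ are bounded, \eqref{n1} shows that $J_s$ and $J_{st}$ are $O(\ep R^{-\eta})$. Integrate twice.

(3) On all of $[0,6]$ we have
\[
\p_t^j(\om,H,w)=O(R^{-\eta})\quad(j\le k),\qquad D\p_t^j(\om,H)=O(R^{-1-\eta})\quad(j<k).
\]
For $s\le1$ this follows from \eqref{n1} and \eqref{L}, and for $s\ge1$ from \eqref{w} and the bound on $\theta$. Differentiating the equations $k$ times we find
\[
\p_t^{k+1}H=D\p_t^k\om+O(R^{-1-\eta}),\qquad \p_t^{k+1}\om=\sigma D\p_t^kH+O(R^{-1-\eta}).
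\]
Here $\sigma=p^\n$ for $s\le1$ and $\sigma=\tilde p(\tilde R/R)^{2m}$ for $s\ge1$. On each of the two intervals, $\sigma$ and $D\sigma$ are bounded.

Suppose that $\Psi=O(R^{-\eta})$ and $D\Psi=O(R^{-1-\eta})$. On each interval we integrate by parts, using
\[
\int\Psi\,Dv\,ds=\big[R^m\Psi v\big]-\int\Big(D\Psi+\frac{m\cos\theta}R\Psi\Big)v\,ds .
\]
This gives
\begin{equation}\label{parts}
\Big|\int_0^s\Psi\,\p_t^{k+1}\om\,ds\Big|+\Big|\int_0^s\Psi\,\p_t^{k+1}H\,ds\Big|\le CR^{m-\eta}.
\end{equation}
With $\Psi=\sin\theta$, \eqref{w} now yields $\p_t^{k+1}w=O(R^{-1-\eta})$.

We bound $\p_t^jP$ by induction on $j\le k+1$. Let $n(s)=1+\sup_{[0,s]}|\p_t^jP|$. All terms of $\p_t^jJ_s$ are $O(R^{-1-\eta}n)$, except for $2HP\,\p_t^{k+1}H$ and $-2\om\,\p_t^{k+1}\om$ when $j=k+1$. To these we apply \eqref{parts}, with $\Psi=HP$ and $\Psi=\om$. Thus $|\p_t^jJ|\le CR^{m-\eta}n$ and $|D\p_t^jP|\le CR^{-\eta}n$. Gronwall's inequality completes the induction.
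\end{proof}

\begin{proof}[Proof of Theorem \ref{close}]
Let $\zeta=\frac18\min(1,\min p_*)$. Let $\Lambda$ be an upper bound for $\sqrt pR^m$ among all $Z$ with $\|Z-Z_*\|_{C^0}\le4\zeta$. We assume $2T<1$ and $2\Lambda T<1/2$.

Let $\mathcal K$ be the set of pairs of smooth maps $q:\R\to\R$, $\Pi:[1,6]\times\R\to\R^4$ such that
\begin{gather*}
\p_t(q,\Pi)=0\ \text{ for }|t|\ge1,\qquad \Pi=0\ \text{ for }s\le2-\Lambda|t|,\\
\|(q-q_*,\Pi-\Pi_*)\|_{C^0}\le\zeta,\qquad\|(q,\Pi)\|_{C^k}\le K_k\quad(k\ge1).
\end{gather*}
We choose $K_1$ first, then $T$ and $\ep$, and then $K_2,K_3,\dots$. None of them will depend on $\delta$, and each $K_k$ will be at least $\|(q_*,\Pi_*)\|_{C^k}$. The set $\mathcal K$ is then nonempty, convex and compact in the $C^\infty$-topology. We define a map on $\mathcal K$ in two steps.

\emph{The angle.} Given $(q,\Pi)$, take the neck solution for $q$ and put $\tilde Z=Z^\n+\Pi$. By \eqref{n3} we have $\|\tilde Z-Z_*\|_{C^0}\le4\zeta$ for small $\ep$. Solve \eqref{W} with the coefficients $\tilde Z$, now with $t$ as the evolution variable. At $t=0$ we take
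\begin{equation}\label{init}
\theta=\chi\theta^\n+\theta_*,\qquad\theta_t=\chi\theta_t^\n+\om_*+\lambda\sin\theta_*.
\end{equation}
The number $\lambda$ is fixed by the condition $\int_0^6\theta_t\sin\theta\,ds=0$. Since $\om_*\sin\theta_*=0$, we have $\lambda=O(\ep)$. By \eqref{w} and $b'(0)=0$, the condition says that $w(6,0)=0$.

The function $\mathcal F$ is affine in $(\theta_s,\theta_t)$ and periodic in $\theta$. So the solution exists on the whole region
\[
1+\Lambda|t|\le s\le6-\Lambda|t|,\qquad t\in I:=[-2T,2T].
\]
By finite propagation speed it equals $\theta^\n$ for $s\le2-\Lambda|t|$, and it equals $\pi$ for $s\ge5+\Lambda|t|$. We extend it accordingly to $[0,6]\times I$.

Integrate the equations for $\p_s^j\theta_t\pm\sqrt{\tilde p}\tilde R^m\p_s^{j+1}\theta$, $j\le k$, along the characteristics. This bounds $\|\theta\|_{C^{k+1}}$ in terms of $K_k$. For $j\le1$ these quantities differ from their initial values by at most $C(K_1)T$. Moreover, \eqref{W} bounds $\theta_{tt}$ in terms of them and of $\|\tilde Z\|_{C^0}$. So if $T$ and $\ep$ are small in terms of $K_1$, then
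\begin{equation}\label{C2}
\|\theta\|_{C^2}\le C_*,\qquad\|\theta(\cdot,t)-\theta_*\|_{C^1[1,6]}\le C(K_1)(T+\ep),
\end{equation}
with $C_*$ independent of $K_1$. In particular we may assume that the radius determined by $\theta$ is at least $1/2$ on $[1,6]$, and that $\int_1^6H^2\ge\frac12\int_1^6H_*^2$.

\emph{The pressure.} For fixed $t$, the value $J(6,t)$ in \eqref{PJ} is an affine function of $\gamma(t)$. Its slope is $\int_0^6H^2P_1\,ds$, where $P_1$ solves the homogeneous system with data $(1,0)$. The function $P_1$ is non-decreasing in $s$, so
\begin{equation}\label{slope}
\int_0^6H^2P_1\,ds\ge\frac12\int_1^6H_*^2\,ds>0 .
\end{equation}
This is the invertibility of Lemma~\ref{hodge}, in a form that is uniform as the neck closes. Let $\hat q(t)$ be the unique value of $\gamma(t)$ for which $J(6,t)=0$, and put
\[
\hat\Pi=Z[\theta,\hat q]-Z[\theta^\n,\hat q].
\]
Then $\hat\Pi=0$ for $s\le2-\Lambda|t|$, because the two angles agree there. Our map sends $(q,\Pi)$ to $(\hat q,\hat\Pi)$ evaluated at the time $\tau_T(t)$.

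\emph{The map preserves $\mathcal K$.} The first two conditions follow from the properties of $\tau_T$. By \eqref{n1}, the hypothesis of Lemma~\ref{gain}(1) holds for small $\ep$. Apply that statement with $\gamma=0$ and $\gamma=1$, use \eqref{slope}, and apply it again with $\gamma=\hat q$. By \eqref{C2}, the resulting bound for $\|(\hat q,\hat\Pi)\|_{C^1}$ is independent of $K_1$. We take $K_1$ larger than this bound. Composition with $\tau_T$ does not increase the $C^1$-norm.

At $t=0$ and for $s\ge1$ we have $(R,H,\om,w)=(R_*,H_*,\om_*,0)+O(\ep)$. Lemma~\ref{gain}(2) gives $J(1,0)=O(\ep)$ and $P(1,0)=\hat q(0)+O(\ep)$. So $(P,J)$ solves the first order form of \eqref{star} up to errors $O(\ep)$. That problem is uniquely solvable, and therefore
\[
(\hat q,\hat\Pi)|_{t=0}=(q_*,\Pi_*)+O(\ep).
\]
Hence $\|(\hat q-q_*,\hat\Pi-\Pi_*)\|_{C^0}\le C\ep+2TK_1\le\zeta$ for small $T$ and $\ep$.

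Finally, Lemma~\ref{gain}(3) and \eqref{slope} bound $\|(\hat q,\hat\Pi)\|_{C^{k+1}}$ in terms of $K_k$. We can thus choose $K_{k+1}$ in terms of $K_k$ and $T$.

\emph{The fixed point.} For fixed $\delta$, each of the problems solved above has a unique solution, and all its derivatives are bounded uniformly on $\mathcal K$. By the Arzel\`a--Ascoli theorem the map is continuous. By the Schauder--Tychonoff theorem it has a fixed point. For $|t|\le T$ we then have $\hat q=q$ and $Z[\theta^\n,q]=Z^\n$, hence $\tilde Z=Z[\theta,q]$. So \eqref{R}--\eqref{W} hold.

Only the bound on $q'$ is left. We work at $t=0$ and for $s\ge1$, where $w=O(\ep)$. On $[1,3]$ both $H$ and $\om_t$ are $O(\ep)$, by \eqref{init} and \eqref{W}. On $[3,6]$ both $\om$ and $H_t$ are $O(\ep)$, by \eqref{init} and the first row of \eqref{L}. Differentiating \eqref{PJ} therefore gives
\[
P_{ts}=R_*^{-2m}J_t+O(\ep),\qquad J_{ts}=H_*^2P_t+O(\ep),
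\]
with $J_t(1)=O(\ep)$ and $J_t(6)=0$. So $P_t=O(\ep)$, and $\hat q'(0)=O(\ep)$ by Lemma~\ref{gain}(2). The bound for $\|\hat q\|_{C^2(I)}$ depends only on $K_1$. Hence $|\hat q'|\le C(T+\ep)$ on $I$, and the same bound holds on $\R$ for the derivative of $q=\hat q\circ\tau_T$.
\end{proof}

\section{Through the singular time}\label{sec:proof}
Fix small $T$ and $\ep$ and let $\delta\to0$. On the set where $s>0$ or $t<0$, the radius is locally bounded below, by \eqref{g1}. There all derivatives are locally bounded, uniformly in $\delta$. Along a subsequence, the functions $q$, the neck solutions and the solutions of Theorem~\ref{close} converge, and the limits satisfy the same estimates. From now on we work with these limits, and $b=b_0$.

Let $Y''=qa$ with $Y=0$ for $t\le0$. Then $Y>0$ for $t>0$. Define
\begin{equation}\label{c}
c(s,t)=b(t)+iY(t)+\int_0^sR^{-m}e^{i\theta}ds,
\end{equation}
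and define $c^\n$ in the same way. The real part of $c$ is $R$. By \eqref{n1} and \eqref{g1}, each $t$-derivative of the integral is $O(s^{(1-\eta)/d})$. Thus all $\p_t^jc$ are continuous up to $s=0$.

\begin{lem}\label{smooth}
The curves $c$ and $c^\n$ solve \eqref{E}. For $t<0$ the extension $c(-s,t)=\overline{c(s,t)}$, $p(-s,t)=p(s,t)$ is smooth. For $0\le t\le T$ the functions $f$ and $p$ are smooth in $(\varrho(s)\xi,t)$ near the origin of $\R^d$.
\end{lem}

\begin{proof}
As $s\to0$ we have $c_{tt}\to b''+iqa$. For $t<0$ the right side of \eqref{E} tends to $b''$, by \eqref{data}. For $t\ge0$ we have $\theta\to0$ by \eqref{g2}, so it tends to $iqa$ by \eqref{n1}. In both cases Lemma~\ref{reduce} gives \eqref{E}.

The reflection corresponds to $\theta(-s)=\pi-\theta(s)$. It preserves \eqref{W} and \eqref{Z}, and for $t<0$ it fixes the Cauchy data \eqref{data}. The system determines all $s$-derivatives at $s=0$ from these data. So the extension is smooth.

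For $t\ge0$ put $x=\varrho^2$, $R=\varrho\hat R$ and $\sin\theta=\varrho\hat S$. By \eqref{g1}, $\hat R$ has a positive lower bound. Let
\[
\mathcal I\varphi(x)=\int_0^1\varphi(u^2x)u^mdu .
\]
Equation \eqref{R}, the identity $(R^m\sin\theta)_s=H\cos\theta$ and \eqref{E} give
\begin{gather}
\hat R^d=d\,\mathcal I(\cos\theta),\qquad\hat R^m\hat S=\mathcal I(H\cos\theta),\label{a1}\\
2\hat R^m\p_x(y,\ \cos\theta,\ p)=\Big(\hat S,\ \ \frac{m\hat S^2}{\hat R}-\hat SH,\ \ \hat R_{tt}\cos\theta+y_{tt}\hat S\Big),\label{a2}\\
pH=y_{tt}\cos\theta-x\hat S\hat R_{tt}.\label{a3}
\end{gather}
Let $\mathcal E^k$ be the algebra of functions on $(0,1]\times[0,T]$ whose derivatives $\p_x^i\p_t^j$ are bounded for $i\le k$ and all $j$. The operator $\mathcal I$ preserves $\mathcal E^k$. Since $2x\p_x\mathcal I\varphi=\varphi-d\,\mathcal I\varphi$, the operator $x\mathcal I$ maps $\mathcal E^k$ to $\mathcal E^{k+1}$.

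By \eqref{n1} and \eqref{n2}, the functions $y,\cos\theta,p,H$ lie in $\mathcal E^0$. Suppose they lie in $\mathcal E^k$. Then so do $\hat R$ and $\hat S$, by \eqref{a1}. Next $y,\cos\theta,p\in\mathcal E^{k+1}$ by \eqref{a2}. Then $\hat R,x\hat S\in\mathcal E^{k+1}$ by \eqref{a1}, and $H\in\mathcal E^{k+1}$ by \eqref{a3}. So all these functions are smooth up to $x=0$. With $z=\varrho\xi$ we have $f=(\hat R(|z|^2,t)z,\ y(|z|^2,t))$, which is smooth.
\end{proof}

Near the origin the two halves are very close to each other, and the estimates above do not separate them. For this we use a maximum principle.

\begin{lem}\label{positive}
If $T$ and $\ep$ are small, then $y^\n>0$ on $(0,6]\times\R$.
\end{lem}

\begin{proof}
We drop the superscript and put $A=pR^{2m}$. The imaginary part of \eqref{E} is $y_{tt}=(Ay_s)_s$, where $Ay_s=pR^m\sin\theta$ is continuous up to $s=0$. Hence
\[
Ay_s\,dt+y_t\,ds=d\Phi
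\]
for some $\Phi\in C^1([0,6]\times\R)$. Along a characteristic $dt=\pm A^{-1/2}ds$ we have $d\Phi=\pm\sqrt A\,dy$.

Let $\Gamma$ be the curve $s=s_\Gamma(t):=3(2b(t))^d$. For $t<0$ and $s\le s_\Gamma$ we have $R\le Cb$, so $\sin\theta\ge1/C$ by \eqref{g2}. Therefore $y>0$ for $0<s\le s_\Gamma$, and
\[
\frac d{dt}\Phi(s_\Gamma(t),t)=pR^m\sin\theta+y_ts_\Gamma'\ge b^m/C-C\ep b^m\ge0 .
\]
For $t>0$ the curve $\Gamma$ lies in $s=0$, where $y=Y>0$ and $\Phi$ is constant. So $\Phi$ is non-decreasing along $\Gamma$, and $y>0$ on $\Gamma$ except at $(0,0)$, where $y=0$.

For $s>s_\Gamma$ we have $R\ge2b$ and $\cos\theta\ge1/2$, by Lemma~\ref{shape}. By \eqref{n1} and Theorem~\ref{close}(3),
\begin{align*}
\big(D\pm p^{-1/2}\p_t\big)\log\sqrt A&=\frac{m\cos\theta}R+\frac\beta{2p}\pm p^{-1/2}\Big(mw+\frac{p_t}{2p}\Big)\\
&\ge\frac1{2R}-\frac{C(T+\ep)}{\sqrt R}>0 .
\end{align*}
In this region $\sqrt A$ thus increases strictly with $s$ along both families of characteristics.

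Suppose that $y\le0$ at a point with $s>s_\Gamma$. Since $A^{-1/2}\le Cs^{-m/d}$, the two characteristics through this point reach $s=0$ and bound a compact triangle. On the part of the triangle where $s\ge s_\Gamma$, the function $y$ attains its minimum $y_0\le0$ at some point $B\notin\Gamma$. Follow the two characteristics from $B$, with $s$ decreasing, until they first meet $\Gamma$. Call the earlier endpoint $B_-$ and the later one $B_+$. Integration by parts in $\Phi(B_+)-\Phi(B_-)=\sum_\pm\int_{B_\pm}^B\sqrt A\,dy$ gives
\[
\Phi(B_+)-\Phi(B_-)+\sum_\pm\Big(\big(\sqrt A\,(y-y_0)\big)(B_\pm)+\int_{B_\pm}^B(y-y_0)\,d\sqrt A\Big)=0 .
\]
The difference $\Phi(B_+)-\Phi(B_-)$ and all terms of the sum are non-negative. So $y=y_0$ on both arcs. Then $y\le0$ at two distinct points of $\Gamma$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The closed hypersurfaces.} By Theorem~\ref{close}(2) and \eqref{E} we have $c_{tt}(6,t)=0$ and $R_t(6,0)=0$. Near $s=6$ the hypersurface is therefore a flat annulus that translates vertically with constant velocity, and $p$ is constant in space there. We fill it with a flat disc that has the same motion and pressure. Then we add the mirror image in $\R^d\times\{0\}$.

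Let $\mu$ be $ds\,d\xi$ on $[-6,6]\times S^m$ and Lebesgue measure on the two discs. By Lemma~\ref{smooth} we obtain a smooth solution of \eqref{euler} on $S^d$ for $t<0$. Off the equator $s=0$ it is smooth for $|t|\le T$. In the chart $z=\varrho\xi$ the form $\mu$ is Lebesgue measure. So for $t\ge0$ each half is a smooth solution on a sphere. For $|t|\le\ep$ we have $b=\ell$.

\emph{Embeddedness.} Let $T$ and $\ep$ be small. Then the profile $c(\cdot,t)$, continued to the axis along the disc, is a simple arc, for the following three reasons. On $[0,3]$ the radius is strictly increasing. For $s\ge1$ the profile is $C^1$-close to the convex arc $c_*$. On $[0,1]$ it is uniformly close to $c_*$ by \eqref{g2} and \eqref{c}, so this part stays away from the part $s\ge3$.

It remains to show that $y>0$ for $s>0$. At $t=0$ we have $y=y^\n$ on $[0,3]$. Let $s_2\in(3,4)$ satisfy $\theta_*(s_2)=\pi/4$, and put $\Theta(s)=\int_3^s\theta_*$. On $[3,s_2]$ we have $\theta=\theta^\n+\theta_*$ with $\theta^\n=O(\ep)$. Hence $\sin\theta-\sin\theta^\n\ge\theta_*/2$ and $|R-R^\n|\le C\Theta$. It follows that
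\begin{align*}
y-y^\n&=\int_3^sR^{-m}(\sin\theta-\sin\theta^\n)+\big(R^{-m}-(R^\n)^{-m}\big)\sin\theta^\n\,ds\\
&\ge\Theta/C-C\ep\Theta\ge0 .
\end{align*}
On $[s_2,6]$ we have $y=\operatorname{Im}c_*+O(\ep)>0$. Together with Lemma~\ref{positive} this shows that $y(\cdot,0)>0$ on $[1,6]$. By continuity the same holds for $|t|\le t_0$, with some $t_0\le\min(T,\ep)$. On $(0,1]$ we have $y=y^\n>0$ at all times.

Since $y(0,t)=Y(t)$, the two halves meet exactly in the waist for $t<0$ and exactly at the origin for $t=0$. For $t>0$ they do not meet. This proves (1) and (3).

\emph{The singularity.} The bounds in (2) follow from \eqref{n1}, \eqref{c} and Theorem~\ref{close}(4). By \eqref{g2}, the principal curvatures for $s\le1$ are
\[
\frac{\sin\theta}R=\frac{b^m}{R^d}+O(1),\qquad D\theta=-\frac{mb^m}{R^d}+O(1).
\]
Since $R\ge b$, with equality at $s=0$, we get $\max\|S\|=\sqrt{m+m^2}/b+O(1)$.

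The dilated profile $c/b$ starts at $1$ with angle $\pi/2$, and it generates a hypersurface of mean curvature $bH\to0$. By continuous dependence for ordinary differential equations in the arc length, it converges locally in $C^2$ to the profile of the catenoid. Since $r\le3R$ on the neck, this accounts for all points that remain in a bounded set after the dilation.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Surfaces in $\R^3$}
Take $d=2$ and $\ell(t)=e^{1/t}$ for $t<0$. The neck is asymptotic to $R=\ell\cosh(y/\ell)$, and the strain rate on the waist is $w=-1/t^2$. The Gauss curvature has integral $-4\pi\cos\theta(s_0,t)$ over the collar $|s|\le s_0$. Letting first $t\to0^-$ and then $s_0\to0$, we see that total curvature $-4\pi$ disappears at the origin. This is the jump of the Euler characteristic from $2$ to $4$. The Willmore energy stays bounded throughout.

\subsection{Fusion}
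Equation \eqref{euler} is invariant under $t\mapsto-t$, which gives the following.

\begin{cor}
For every $d\ge2$, two disjoint smooth embedded $d$-spheres that move according to \eqref{euler} can touch at a single point and continue as one smooth embedded sphere.
\end{cor}

In both directions, all particles off the equator have smooth trajectories with uniformly bounded velocity. Hence energy and momentum are conserved across the change of topology.

\subsection{Continuation criteria}
By Theorem~\ref{main}, bounds on velocity, acceleration, pressure, pressure gradient and mean curvature do not suffice to continue a geodesic in $\Imm_\mu(S^d,\R^{d+1})$, even if the pressure has a positive lower bound. There is also no upper bound for the rate at which the curvature can blow up, since $\ell$ may tend to zero arbitrarily fast.

\appendix
\section{Variational formulas.}\label{app}

\begin{proof}[Proof of Lemma \ref{reduce}]
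Equation \eqref{R} says that $DR=\cos\theta$. Its time derivative is $(R^dw)_s=-\om\sin\theta$, which is the last row of \eqref{L}. Since $\p_tD=D\p_t+mwD$, the variation of the mean curvature is
\[
H_t=D\om+mwH+\frac{m\cos\theta}R\,\om-\frac{md\sin\theta}R\,w .
\]
This is the first row. The identity $(R^{2m}p_s)_s=D\beta+m\beta\cos\theta/R$ turns \eqref{P} into the third row. Finally,
\[
DH=R^{2m}\theta_{ss}+2mR^{m-1}\theta_s\cos\theta-\frac{m\sin\theta\cos\theta}{R^2}.
\]
So \eqref{W} is equivalent to
\begin{equation}\label{W2}
\om_t-2m\om w=pDH+2\beta H-\frac{m\beta\sin\theta}R,
\end{equation}
which is the second row. This proves (2).

For (1) put $G=e^{i\theta}(\beta+ipH)$. From $c_s=R^{-m}e^{i\theta}$ and $D\theta=H-m\sin\theta/R$ we compute
\begin{align*}
e^{-i\theta}D(c_{tt})&=md\,w^2-\om^2-\frac mR\operatorname{Re}c_{tt}+i(\om_t-2m\om w),\\
e^{-i\theta}DG&=(R^{2m}p_s)_s-H^2p-\frac mR\operatorname{Re}G+i\Big(pDH+2\beta H-\frac{m\beta\sin\theta}R\Big).
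\end{align*}
By \eqref{P} and \eqref{W2}, the difference $E=c_{tt}-G$ satisfies $DE=-mR^{-1}e^{i\theta}\operatorname{Re}E$. Its real part says that $R^m\operatorname{Re}E$ is constant in $s$. As $s\to0$, the radius stays bounded and $E\to0$, so this constant is zero. Then $DE=0$, and therefore $E=0$.
\end{proof}

\end{document}
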